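# On the cost of the divide-and-conquer eigenvalue algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuppen's divide-and-conquer algorithm diagonalizes an $n\times n$ symmetric tridiagonal matrix in at most about $\frac43n^3$ operations. Deflation often makes it much faster, and an average cost of order $n^{2.3}$ has been reported for random test matrices. We determine the order of the cost for two basic classes of random input, at polynomially small tolerance. If the input is the Householder reduction of an arbitrary dense matrix with a small Gaussian perturbation, the cost is at least $(\frac14-o(1))n^3$. For regular spectra it is $(c+o(1))n^3$, where $c$ is an explicit functional of the limiting eigenvalue density; the semicircle law gives $c\approx0.918$. If instead the input is an arbitrary tridiagonal matrix with diagonal noise of size $\sigma$, the cost is at most $n\sigma^{-4}$ up to logarithmic factors, and this bound is attained. All results take into account the errors that the algorithm commits when it deflates.

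## 1. Introduction

A standard way to diagonalize a real symmetric matrix is to reduce it to tridiagonal form and apply the divide-and-conquer algorithm of Cuppen [Cu]. The algorithm cuts the matrix in half, diagonalizes both halves, and restores the missing coupling, which has rank one. Eigenvectors that barely feel this coupling are left unchanged. This step is called *deflation*, and its frequency determines the running time.

Demmel [De, Section 5.3.3] reports that the algorithm appears to take $O(n^{2.3})$ operations on average on random test matrices. Later experiments [DMPV] gave the exponent $2.5$ for time and $2.8$ for operations. We ask whether deflation really lowers the exponent, and for which inputs.

### 1.1. Definition of the algorithm

Let $T$ be symmetric tridiagonal, with diagonal entries $a_1,\dots,a_n$ and off-diagonal entries $b_1,\dots,b_{n-1}\ge0$. Set $b_0=b_n=0$. For an interval of indices $B=[l,r]$, let $T_B$ be the principal submatrix on $B$, with $b_{l-1}$ subtracted from its first diagonal entry and $b_r$ from its last. If $B$ is cut after the index $k$ into $B_1$ and $B_2$, then
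$$T_B=T_{B_1}\oplus T_{B_2}+\rho\,vv^*,\qquad \rho=b_k,\quad v=e_k+e_{k+1}.\tag{1.1}$$
Starting from $[1,n]$, we cut repeatedly with $|B_1|=\lfloor|B|/2\rfloor$ until we reach single indices. The resulting intervals are the *nodes*.

Fix a tolerance $\varepsilon>0$. For each node the algorithm returns an eigendecomposition of a matrix $\hat T_B$ close to $T_B$, with $\hat T_B=T_B$ if $|B|=1$. A *merge* starts from the eigenvectors $\hat y$ of $\hat T_{B_1}$ and $\hat T_{B_2}$ and applies the two textbook rules.

- **(D1)** A vector $\hat y$ is deflated if $\rho|\langle v,\hat y\rangle|\le\varepsilon$.
- **(D2)** The remaining eigenvalues are grouped greedily into clusters of diameter at most $\varepsilon$. Within a cluster the eigenvalues are made equal, and the eigenvectors are rotated so that all but one are orthogonal to $v$. Those orthogonal to $v$ are deflated.

The other vectors are *active*. Let $K_B$ be their number, and $\hat v$ the projection of $v$ onto their span. Then $\hat T_B=S+\rho\hat v\hat v^*$, where $S$ is $\hat T_{B_1}\oplus\hat T_{B_2}$ as modified by (D2). The deflated vectors remain eigenvectors, and the rest are found by solving a secular equation of order $K_B$. Arithmetic and root finding are taken to be exact.

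The main work is the multiplication of the active vectors by a $K_B\times K_B$ matrix. If $K_B^{(i)}$ active vectors are nonzero on $B_i$, these products take in total
$$F=\sum_B2K_B\bigl(|B_1|K_B^{(1)}+|B_2|K_B^{(2)}\bigr)\tag{1.2}$$
operations. We call $F$ the *cost*. Without deflation, $F\sim\frac43n^3$. The secular equation has only $K_B$ roots and $K_B$ terms, and we do not count data movement.

The bound $K_B\le2\rho^2/\varepsilon^2$ always holds, so the problem degenerates if $\varepsilon$ is fixed as $n\to\infty$. We take $\varepsilon$ polynomially small in $n$.

### 1.2. The two input models

Let $W$ be a GOE matrix, with density proportional to $\exp(-n\operatorname{Tr}W^2/4)$. Both models below are in the spirit of smoothed analysis [ST].

**Dense model.** Fix $a\ge1$. Let
$$M=A+\sigma W,\qquad\|A\|\le a,\qquad n^{-a}\le\sigma\le1,$$
where $A$ is symmetric, and deterministic or independent of $W$. The input is the Householder reduction $T=Q^*MQ$, where $Q$ is orthogonal and $Qe_1=e_1$. We write $\lambda_1\le\dots\le\lambda_n$ for the eigenvalues, $u_j$ for the unit eigenvectors of $T$, and $\Delta_j=\min_{k\ne j}|\lambda_k-\lambda_j|$. Up to sign, $u_j(1)$ is also the first component of the $j$-th eigenvector of $M$.

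**Tridiagonal model.** Let
$$T=T^0+\sigma\operatorname{diag}(\xi_1,\dots,\xi_n),\qquad\|T^0\|\le1,\qquad n^{-1}\le\sigma\le1.$$
Here $T^0$ is any deterministic tridiagonal matrix with all $b_i>0$. The $\xi_i$ are i.i.d. and centred, with a fixed law that has finite variance and a bounded density.

By a *Wigner matrix* we mean $n^{-1/2}$ times a symmetric matrix whose entries on and above the diagonal are i.i.d., centred, subgaussian and of variance one.

### 1.3. Sketch of the mechanism

The following picture is heuristic. In the tridiagonal model the eigenvectors are localized on the scale $\sigma^{-2}$. Only those centred within distance $\sigma^{-2}\log(1/\varepsilon)$ of a cut stay active.

In the dense model every eigenvector of $T$ has a non-negligible first component, which prevents localization. An eigenvector extends from the index $1$ to a turning point determined by its eigenvalue. Near the index $tn$, only eigenvalues in an interval $I_t$ still propagate, and $I_t$ shrinks as $t$ grows. At a cut at $tn$, almost all vectors of the right half are therefore active. A vector of the left half is active when its eigenvalue lies in $I_t$.

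### 1.4. Previous related results

Deflation for rank-one updates goes back to [BNS], and a stable form of the algorithm is due to Gu and Eisenstat [GE]. The connection between deflation and localization is described informally in [TB, Lecture 30]. Halikias, Nakatsukasa and Pritchard [HNP] recently proved a linear cost bound for a different algorithm on banded matrices with graded diagonal. A variant accelerated by the fast multipole method has nearly quadratic worst-case cost [GE, So]; we study the standard algorithm. The probabilistic study of eigenvalue algorithms in [PDM, DT] concerns iterative methods such as QR and Toda. We know of no earlier average-case analysis of deflation in Cuppen's algorithm.

The intervals $I_t$ and the limiting zero distribution in Lemma 5.2 come from the theory of discrete orthogonal polynomials [Ra, KV], which Kuijlaars [Ku] applied to the Lanczos method. That theory works on the exponential scale, whereas a polynomial tolerance requires the finer Lemma 5.1(i). Our localization estimate uses the method of Kunz and Souillard [KS], with an uncertainty principle in the manner of [SVW].

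### 1.5. Overview of results

Theorem 2.1 shows that the exponent is $3$ for every dense input after a small perturbation. Theorem 2.3 gives the constant. Theorem 2.6 shows that the exponent is $1$ for tridiagonal matrices with noise of order one, and that every exponent between $1$ and $3$ occurs for weaker noise.

One difficulty is common to both upper bounds. Earlier merges commit errors at least as large as the threshold $\varepsilon$. Smallness of an exact eigenvector at a cut therefore does not imply that the computed one is deflated. We resolve this with a product formula for the computed resolvent, which squares the errors.

**Conventions.** *With high probability* means with probability $1-o(1)$. The constants $C,c>0$ may change from line to line. Exponents in expressions $n^{\pm C}$ depend only on $a$, and are absolute in the tridiagonal model. The exponent $C_0$ in the assumption $\varepsilon\le n^{-C_0}$ is chosen large compared with all of them. Eigenvectors have unit length, and $l,r$ denote the endpoints of the interval under discussion.

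## 2. Results

### 2.1. Dense inputs: the exponent

**Theorem 2.1 (Cubic lower bound).**

(i) In the dense model, if $\varepsilon\le n^{-C_0}$, then with high probability $K_{[1,n]}\ge n/2$ and $F\ge(\frac14-o(1))n^3$.

(ii) The same bound on $F$ holds if $T$ is the Householder reduction of a Wigner or GOE matrix and $\varepsilon=o(n^{-2})$.

Thus deflation saves at most a constant factor. Part (ii) needs no Gaussian perturbation and covers discrete entries.

### 2.2. Dense inputs: the constant

Let $I_t$, $0\le t<1$, be a decreasing family of nondegenerate compact intervals whose endpoints are continuous in $t$. Let $\omega_t$ be the arcsine distribution on $I_t$, and set
$$\nu_{s,t}=\int_s^t\omega_u\,du,\qquad\mu=\nu_{0,1}.$$
We assume that $\mu$ has a bounded density. Write $m_\mu$ and $m_n$ for the Stieltjes transforms of $\mu$ and of $\frac1n\sum_j\delta_{\lambda_j}$.

**Definition 2.2 (Regularity).** For $x\in\mathbb R$ and $R\ge2$, put $\ell(w)=R+n|w-x|$. The point $x$ is *$R$-regular* if

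- **(R1)** $n\operatorname{Im}w\,|m_n(w)-m_\mu(w)|\le\ell(w)^{2/3}$ whenever $\operatorname{Im}w\ge R/n$;
- **(R2)** $\Delta_j\ge n^{-1}\ell(\lambda_j)^{-2}$ for all $j$.

The spectrum is *regular with limit $\mu$* if for every $\delta>0$ there is an $R$ such that, for large $n$ and with probability at least $1-\delta$, all but $\delta n$ eigenvalues are $R$-regular.

If $x$ is $R$-regular, then any $x'$ is $R'$-regular for $R'\ge R+n|x-x'|$.

**Theorem 2.3 (Limiting cost).** In the dense model, suppose that the spectrum is regular with limit $\mu$, and that $e^{-o(n)}\le\varepsilon\le n^{-C_0}$. If $B$ is a node of fixed depth whose halves approximate $(sn,tn]$ and $(tn,t'n]$, then in probability
$$K_B^{(1)}/n\to\nu_{s,t}(I_t),\qquad K_B^{(2)}/n\to t'-t.$$
Consequently $F/n^3$ converges in probability to
$$c(\mu)=\sum_{k\ge1}\ \sum_{\substack{0<j<2^k\\ j\text{ odd}}}2^{1-k}\Bigl(2^{-k}+\nu_{(j-1)2^{-k},\,j2^{-k}}(I_{j2^{-k}})\Bigr)^2\in\bigl[\tfrac13,\tfrac43\bigr].$$

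The limit depends neither on $\varepsilon$ nor on the eigenvectors of $A$. For the last merge the theorem gives $K_{[1,n]}/n\to\mu(I_{1/2})$.

**Corollary 2.4 (Wigner matrices).** Let $M$ be a GOE matrix, or let $M=H+n^{-a}W$ with $H$ a Wigner matrix and $a\ge5$. For $\varepsilon$ as in Theorem 2.3, we have in probability $K_{[1,n]}/n\to\frac12+\frac1\pi$ and
$$\frac F{n^3}\to\frac27\sum_{j\ge1}8^{-\lceil\log_2j\rceil}\Bigl(2-\frac2\pi\Bigl(2j\arcsin\frac1{\sqrt{2j}}-\sqrt{2j-1}\Bigr)\Bigr)^2\approx0.918.$$

**Example 2.5.** Let $A$ have equally spaced eigenvalues in $[-1,1]$, and let $\sigma=n^{-5}$. The uniform law corresponds to $I_t=[-\sqrt{1-t^2},\sqrt{1-t^2}]$. With high probability every point is $R$-regular for a fixed $R$, so $K_{[1,n]}/n\to\sqrt3/2$.

### 2.3. Tridiagonal inputs

**Theorem 2.6 (Nearly linear cost).** In the tridiagonal model, let $\varepsilon\le n^{-C_0}$ and set $L=\sigma^{-2}\log(1/\varepsilon)$.

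(i) With high probability, $K_B\le CL$ for every node $B$, and $F\le CnL^2\log n$.

(ii) If $T^0$ has $a_i=0$ and $b_i=\frac12$, and if $\sigma\le c$, then with high probability $F\ge cn\min(L,n)^2$.

The constants depend only on the law of $\xi_1$.

For fixed $\sigma$ and $\varepsilon=n^{-C_0}$, the cost is $O(n\log^3n)$. By conditioning on the off-diagonal entries, this covers the usual tridiagonal test matrices with independent uniform entries. In the setting of (ii), with the same $\varepsilon$ and $\sigma=n^{-s}$, we get $F=n^{\min(1+4s,3)+o(1)}$.

**Remark 2.7.** Theorems 2.3 and 2.6 are proved for the rules (D1) and (D2) in exact arithmetic. We do not treat rounding errors, or the more aggressive form of (D2) used in LAPACK. Theorem 2.1(i) uses only a bound on the backward error, so it holds for any deflation rule whose backward error is at most $n^C\varepsilon$.

## 3. Preliminaries

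### 3.1. Backward error and rank-one identities

Since $\rho\|v-\hat v\|\le\varepsilon\sqrt{|B|}$, one merge commits an error of norm at most $4\varepsilon\sqrt{|B|}$. Nodes of equal depth are disjoint. Summing over depths gives
$$\|\hat T_B-T_B\|\le20\varepsilon\sqrt{|B|},\qquad\|S-T_{B_1}\oplus T_{B_2}\|\le20\varepsilon\sqrt{|B|}.\tag{3.1}$$

Let $X=X_1\oplus X_2+\rho ww^*$ act on $B_1\cup B_2$, with $w=w_1\oplus w_2$. The Sherman–Morrison formula gives
$$\langle e_l,(X-z)^{-1}e_r\rangle=-\tilde\rho\,\langle e_l,(X_1-z)^{-1}w_1\rangle\langle w_2,(X_2-z)^{-1}e_r\rangle,\tag{3.2}$$
where $\tilde\rho=\rho-\rho^2\langle w,(X-z)^{-1}w\rangle$.

Define $\Gamma_B(z)=\langle e_l,(T_B-z)^{-1}e_r\rangle$, and define $\hat\Gamma_B$ likewise from $\hat T_B$. For an eigenpair $(\theta,y)$ of $T_B$, Cramer's rule gives
$$|\Gamma_B(z)|=\frac{b_l\cdots b_{r-1}}{|\det(T_B-z)|},\qquad|y(l)y(r)|=\frac{b_l\cdots b_{r-1}}{\prod_{\theta'\ne\theta}|\theta-\theta'|}\ge\eta\,|\Gamma_B(\theta+i\eta)|\quad(\eta>0),\tag{3.3}$$
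where $\theta'$ runs over the other eigenvalues. Finally, (1.1) and eigenvalue interlacing show that for every real interval $\mathcal I$,
$$\#(\operatorname{spec}T_B\cap\mathcal I)\le\#(\operatorname{spec}T\cap\mathcal I)+4.\tag{3.4}$$

### 3.2. Separation of eigenvalues

We call $T$ *$\gamma$-separated* if, for every node $B$, the eigenvalues of $T_B$ are at mutual distance at least $\gamma$, and so are those of $T_{B_1}\oplus T_{B_2}$.

**Lemma 3.1.** In both models there is $\gamma=n^{-C}$ such that $T$ is $\gamma$-separated with high probability. In the dense model we may also require that $|u_j(1)|\ge\gamma$ for all $j$.

*Proof.* We use Minami's estimate [Mi], in the form valid for an arbitrary symmetric matrix [CGK]. If independent variables with densities bounded by $d$ are added to the diagonal of a fixed symmetric $N\times N$ matrix, then a given interval of length $u$ contains two eigenvalues with probability at most $C(Ndu)^2$.

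Cover $[-n,n]$ by overlapping intervals of length $2\gamma$ and sum over the nodes. The probability that separation fails inside $[-n,n]$ is then at most $Cn^4d^2\gamma$. All the spectra lie in $[-n,n]$ with high probability, so this settles the tridiagonal model.

We reduce the dense model to the same estimate. In the coordinates $(Q,T)$, Lebesgue measure on symmetric matrices is a product measure whose factor in $(a_1,\dots,a_n)$ is Lebesgue measure [Tr, DE]. Hence, for fixed diagonal $\Lambda$, the map $QTQ^*\mapsto Q(T+\Lambda)Q^*$ preserves Lebesgue measure.

Suppose that $\|\Lambda\|\le\tau:=\sigma/(4n^2)$. On the event $\|W\|_F\le2\sqrt n$, this map and its inverse change the logarithm of the density of $M$ by at most
$$\frac n{4\sigma^2}(4\sigma\tau n+\tau^2n)<\log2.$$
Therefore, for every set $\mathcal E$ of tridiagonal matrices,
$$\mathbb P(T\in\mathcal E)\le\mathbb P(\|W\|_F>2\sqrt n)+2\,\mathbb P(T+\Lambda\in\mathcal E).$$
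Average over $\Lambda$ with independent entries uniform in $[-\tau,\tau]$, and apply Minami's estimate conditionally on $T$. This proves separation. It also separates the eigenvalues of the minor $M'$ obtained by deleting the first row and column of $M$, because $M'$ is similar to the corresponding minor of $T$.

Let $h$ be the first column of $M$ without its first entry. An eigenvector $(u(1),u')$ of $M$ with eigenvalue $\lambda$ satisfies
$$(M'-\lambda)u'=-u(1)h,\qquad\langle h,u'\rangle=(\lambda-M_{11})u(1).$$
If $|u(1)|\le\gamma^3$, the first equation puts $u'$ within $C\gamma^2$ of an eigenvector $y$ of $M'$. The second then gives $|\langle h,y\rangle|\le C\gamma^2$. Given $A$ and $M'$, the variable $\langle h,y\rangle$ is Gaussian with variance $\sigma^2/n$. So this occurs for some $y$ with probability at most $Cn^{3/2}\gamma^2/\sigma=o(1)$. Now replace $\gamma$ by $\gamma^3$. ∎

Suppose that $T$ is $\gamma$-separated and $\varepsilon\le n^{-C_0}$. By (3.1), rule (D2) is never applied, so
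$$\hat T_B=\hat T_{B_1}\oplus\hat T_{B_2}+\rho\hat v\hat v^*.\tag{3.5}$$
Moreover, the eigenvalues and eigenvectors of $\hat T_B$ lie within $n^C\varepsilon$ of those of $T_B$, up to signs.

## 4. The cubic lower bound

**Proposition 4.1.** Let $B_1,B_2$ be the halves of $[1,n]$. Suppose that a matrix $Y$ with $n-K$ orthonormal columns and a diagonal matrix $\Theta$ satisfy
$$\|TY-Y\Theta\|\le\delta,\qquad\|(T_{B_1}\oplus T_{B_2})Y-Y\Theta\|\le\delta$$
for some $\delta>0$. Then $K\ge|B_2|-\#\{j:\Delta_j|u_j(1)|<10\delta\}$.

*Proof.* By Kahan's theorem [Pa, Theorem 11.5.1], the first bound allows us to assign distinct indices $j$ to the columns, so that the corresponding entry $\theta$ of $\Theta$ satisfies $|\theta-\lambda_j|\le\delta$. Consider a column $y$ whose index satisfies $\Delta_j|u_j(1)|\ge10\delta$.

The other eigenvalues of $T$ are at distance at least $\Delta_j/2$ from $\theta$. So the component of $y$ orthogonal to $u_j$ has norm at most $2\delta/\Delta_j\le|u_j(1)|/5$, and hence $|y(1)|\ge\frac34|u_j(1)|$.

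The restriction $y'$ of $y$ to $B_1$ thus satisfies $\|y'\|\ge\frac34|u_j(1)|$ and $\|(T_{B_1}-\theta)y'\|\le\delta$. It follows that $T_{B_1}$ has an eigenvalue within $\frac2{15}\Delta_j$ of $\theta$, and so at distance less than $\Delta_j/2$ from $\lambda_j$. These neighbourhoods of the $\lambda_j$ are disjoint. There are therefore at most $|B_1|$ such columns. ∎

*Proof of Theorem 2.1.* By (3.1), the vectors deflated in the last merge satisfy the hypotheses with $\delta=20\varepsilon\sqrt n$ and $K=K_{[1,n]}$. Since $K^{(1)}+K^{(2)}\ge K$, we also have $F\ge2K^2\lfloor n/2\rfloor$. In case (i), Lemma 3.1 shows that no index is exceptional.

In case (ii) we use two known facts. By [NTV, Corollary 2.2],
$$\mathbb P(n\Delta_j\le s)\le Cs\qquad(s\ge n^{-3}).\tag{4.1}$$
By [BY, Theorem 1.2], $\sqrt n|u_j(1)|$ converges in law to the modulus of a standard normal variable, uniformly for $j$ in the bulk. For the GOE this follows from orthogonal invariance. Since $\delta=o(n^{-3/2})$, the expected number of exceptional indices is $o(n)$. ∎

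## 5. The limiting cost

In this section we prove Theorem 2.3. We may work with a deterministic sequence of matrices that is bounded in norm, satisfies the conclusions of Lemma 3.1, and has regular spectrum. Indeed, if convergence in probability failed, a diagonal selection of realizations would produce such a sequence for which the conclusion fails.

For a fixed $R_0$ there is an $R_0$-regular point. By (R1) at this point, the eigenvalue distribution converges to $\mu$, and
$$\#(\operatorname{spec}T\cap\mathcal I)\le C(n|\mathcal I|+n^{2/3})\tag{5.1}$$
for every interval $\mathcal I$.

Write $V_\nu(z)=\int\log|z-y|\,d\nu(y)$. For $s<t<1$ set
$$c_t=\int_0^t\log\frac{|I_u|}4\,du,\qquad g_{s,t}=V_{\nu_{s,t}}-(c_t-c_s).$$
Thus $g_{s,t}$ is the integral over $u\in[s,t]$ of the Green function of $\mathbb C\setminus I_u$ with pole at infinity. It is continuous and nonnegative, vanishes on $I_t$, and is positive outside $I_s$.

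### 5.1. Polynomials that are bounded on the spectrum

**Lemma 5.1.** Fix $t<t'<1$ and $R$. Let $p$ be a polynomial of degree at most $tn$ with $\max_j|p(\lambda_j)|\le2/\gamma$.

(i) If $x\in I_{t'}$ is $R$-regular, then $|p(x+iR/n)|\le n^C$ for large $n$. The exponent does not depend on $t,t',R$.

(ii) For fixed $z$ with $\operatorname{Im}z>0$, we have $\log|p(z)|\le ng_{0,t'}(z)+o(n)$.

*Proof.* Let $P(z)=\prod_j(z-\lambda_j)$, and define
$$\Phi=\log|P|-nV_\mu,\qquad\Phi_j=\log|P'(\lambda_j)|-nV_\mu(\lambda_j).$$
We first prove (i). Put $\eta=R/n$, $z=x+i\eta$ and $\ell_j=\ell(\lambda_j)$.

*Step 1: fluctuations of $P$.* In the upper half-plane, $|\nabla\Phi|=n|m_n-m_\mu|$. Integrate (R1) from $z$ up to height $\ell_j/n$, then horizontally, then down to $\lambda_j+i\eta$. This gives
$$|\Phi(z)-\Phi(\lambda_j+i\eta)|\le C\ell_j^{2/3}\log\ell_j.$$
Next we use the inequality $\log(1+u)\le(1+\log(1+U))\frac u{1+u}$, valid for $0\le u\le U$. It yields
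$$\Phi(\lambda_j+i\eta)-\Phi_j\le\frac12\sum_{k\ne j}\log\Bigl(1+\frac{\eta^2}{(\lambda_k-\lambda_j)^2}\Bigr)\le\Bigl(1+\log\Bigl(1+\frac{\eta^2}{\Delta_j^2}\Bigr)\Bigr)n\eta\operatorname{Im}m_n(\lambda_j+i\eta).$$
By (R1), (R2) and the boundedness of the density of $\mu$, we conclude that
$$\Phi(z)-\Phi_j\le C_R\,\ell_j^{2/3}\log\ell_j.\tag{5.2}$$

*Step 2: two auxiliary polynomials.* Let $q$ be monic of degree $\lfloor(1-t')n\rfloor$, with zeros at the quantiles of $\nu_{t',1}$. Integration by parts gives $\log|q|=nV_{\nu_{t',1}}+O(\log n)$ on bounded subsets of $\{\operatorname{Im}w\ge1/n\}$. The upper bound extends to real $w$, because $|q(w)|\le|q(w+i/n)|$ and $\nu_{t',1}$ has a bounded density.

We also need a fast decreasing polynomial in the sense of [IT]. For odd $k$, the function $\chi_k(u)=\sin(k\arcsin u)/(ku)$ is a real-rooted polynomial of degree $k-1$. It satisfies $\chi_k(0)=1$ and $|\chi_k(u)|\le\min(1,1/|ku|)$ on $[-1,1]$. Let $k_i$ be the largest odd integer not exceeding $\frac1{10}(t'-t)n\,i^{-5/4}$, for those $i\ge1$ for which there is a positive one. Set
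$$\kappa(y)=\prod_i\chi_{k_i}\bigl((y-x)/C\bigr),$$
where $C\ge\max_j|\lambda_j-x|$. Then $\deg\kappa\le(t'-t)n/2$, and $|\kappa(z)|\ge|\kappa(x)|=1$ because $\kappa$ is real-rooted. Counting the factors of modulus at most $1/e$ gives
$$\log|\kappa(\lambda_j)|\le1-c\,(n|\lambda_j-x|)^{4/5}.\tag{5.3}$$

*Step 3: interpolation.* Since $\deg(pq\kappa)<n$,
$$p(z)=\sum_j\frac{p(\lambda_j)}{z-\lambda_j}\,\frac{P(z)\,q(\lambda_j)}{P'(\lambda_j)\,q(z)}\,\frac{\kappa(\lambda_j)}{\kappa(z)}.$$
The logarithm of the modulus of the middle factor is at most
$$\Phi(z)-\Phi_j+n\bigl(g_{0,t'}(z)-g_{0,t'}(\lambda_j)\bigr)+C\log n.$$
Here $g_{0,t'}(\lambda_j)\ge0$. Also $ng_{0,t'}(z)\le CR$, since $g_{0,t'}(x)=0$ and the density is bounded. The sum of the bounds (5.2) and (5.3) is at most a constant independent of $n$ and $j$. This proves (i).

For (ii), take $\kappa=1$. Step 1, applied with an $R_0$-regular point and a path starting at $z$, gives $\Phi(z)-\Phi_j\le Cn^{2/3}\log n$. The same interpolation formula concludes the proof. ∎

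For $k<n$ define
$$\pi_k(z)=\frac{\det(z-T_{[1,k]})}{b_1\cdots b_k},\qquad\text{so that}\qquad|\Gamma_{[1,k]}(z)|=\frac1{b_k|\pi_k(z)|}.\tag{5.4}$$
The three-term recurrence gives $\pi_k(\lambda_j)=(u_j(k+1)+u_j(k))/u_j(1)$. Hence Lemma 5.1 applies to $\pi_k$.

**Lemma 5.2.** Let $B$ approximate $(sn,tn]$. The eigenvalue counting measure of $T_B$, divided by $n$, converges to $\nu_{s,t}$. If $t<1$, then
$$\log|\Gamma_B(\theta)|\le-ng_{s,t}(\theta)+o(n),\tag{5.5}$$
uniformly for bounded real $\theta$ at distance at least $\gamma/4$ from $\operatorname{spec}T_B$.

*Proof.* First let $B=[1,k]$ with $k/n\to t\in(0,1)$. Pass to a subsequence along which the normalized counting measure converges to some $\nu$, and $\frac1n\log(b_1\cdots b_k)$ converges to some $c_*\in[-\infty,\infty)$. By (3.4) we have $\nu\le\mu$, so $V_\nu$ is continuous.

In the upper half-plane, $\frac1n\log|\pi_k|\to f:=V_\nu-c_*$. By (5.4), $f\ge0$. By Lemma 5.1(ii), $f\le g_{0,t}$. So $c_*$ is finite, and both inequalities extend to $\mathbb C$.

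The function $g_{0,t}-f$ is bounded, since $\nu$ and $\nu_{0,t}$ have the same mass. It is subharmonic outside $I_t$, because there $\nu_{0,t}=\mu\ge\nu$. On $I_t$ it is nonpositive. The maximum principle gives $g_{0,t}\le f$. Hence $\nu=\nu_{0,t}$ and $c_*=c_t$.

For general $B$, the first claim follows by subtraction, using (1.1) and interlacing. If $t<1$, we also get $\frac1n\log(b_l\cdots b_{r-1})\to c_t-c_s$. For fixed $u>0$, (3.4) and (5.1) give
$$\sum_{\theta'\in\operatorname{spec}T_B}\log_+\frac u{|\theta-\theta'|}\le C(nu+n^{2/3}\log n).$$
Truncating the logarithm at distance $u$ and then letting $u\to0$, we obtain $\log|\det(T_B-\theta)|\ge nV_{\nu_{s,t}}(\theta)-o(n)$. Now apply (3.3). ∎

### 5.2. Boundary values of the exact eigenvectors

**Lemma 5.3.** If $1\notin B$, then every eigenvector $y$ of $T_B$ satisfies
$$b_{l-1}|y(l)|+b_r|y(r)|\ge\gamma^2/6.$$
In particular, $b_k\ge\gamma^2/6$ for $0<k<n$.

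*Proof.* Suppose not, and extend $y$ by zero. Then $\|(T-\theta)y\|<\gamma^2/4$, so $y$ is at distance less than $\gamma/2$ from a multiple of some $u_j$. This contradicts $y(1)=0$ and $|u_j(1)|\ge\gamma$. For the last claim, take $B=[k+1,n]$. ∎

The following construction is used twice. Let $B$ be a node of fixed depth approximating $(sn,tn]$, with $t<1$, and fix $\delta>0$. By taking right halves repeatedly we get nodes
$$B=B^0\supset B^1\supset\dots\supset B^d=J.$$
Fix $d\ge1$ so large that $J$ approximates $(s'n,tn]$, with $I_{s'}$ contained in the $\delta/2$-neighbourhood of $I_t$. Let $J_1,J_2$ be the halves of $J$.

By Lemma 5.2, the matrices $T_J,T_{J_1},T_{J_2}$ have only $o(n)$ eigenvalues at distance $3\delta/4$ or more from $I_t$. Call $\theta$ *far* if it is at distance at least $\delta$ from $I_t$, and at least $\gamma/4$ from these three spectra. By separation, all but $O(\delta n)$ of the eigenvalues of $T_B$ or $\hat T_B$ outside $I_t$ are far. By (5.5), for far $\theta$,
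$$|\Gamma_J(\theta)|+|\Gamma_{J_1}(\theta)|+|\Gamma_{J_2}(\theta)|\le e^{-cn}.\tag{5.6}$$

**Lemma 5.4.** Let $B$ be a node of fixed depth approximating $(sn,tn]$.

(i) If $t<1$, then all but $o(n)$ eigenvectors of $T_B$ with eigenvalue in $I_t$ satisfy $|y(l)y(r)|\ge n^{-C}$.

(ii) If $s>0$, then all but $o(n)$ eigenvectors of $T_B$ satisfy $|y(l)|\ge n^{-C}$.

*Proof.* (i) Fix $\delta>0$, take $R$ from Definition 2.2, and choose $t'>t$ with $\mu(I_t\setminus I_{t'})<\delta$. All but $\delta n$ of the gaps $\lambda_{j+1}-\lambda_j$ are at most $C/(\delta n)$. By (3.4), each interval $[\lambda_j,\lambda_{j+1})$ contains at most five eigenvalues of $T_B$. So all but $O(\delta n)$ of the eigenvalues $\theta\in I_t$ of $T_B$ lie in $I_{t'}$ and are $R'$-regular, with $R'=R+C/\delta$.

For such $\theta$, put $z=\theta+iR'/n$. Lemma 5.1(i) and (5.4) give $|\Gamma_{[1,r]}(z)|\ge n^{-C}$. If $l>1$, applying (3.2) to the cut after $l-1$ gives $|\Gamma_{[1,r]}(z)|\le Cn^2|\Gamma_B(z)|$. The claim follows from (3.3), since $\delta$ is arbitrary.

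(ii) If $t=1$, then $b_r=0$ and Lemma 5.3 applies directly. If $t<1$, eigenvalues in $I_t$ are covered by (i). For a far eigenvalue, cut $B$ at the left end of $J$ and restrict the eigenvalue equation to $J$. This gives
$$y(r)=-\rho\langle v,y\rangle\Gamma_J(\theta),$$
which is exponentially small by (5.6). Lemma 5.3 then bounds $|y(l)|$ from below. ∎

The computed eigenvectors are within $n^C\varepsilon$ of the exact ones, and $\rho\ge\gamma^2/6$. Hence, in every merge of fixed depth with cut near $tn$,
$$\text{all but }o(n)\text{ vectors of the right half are active.}\tag{5.7}$$
The same holds for the vectors of the left half with eigenvalue in $I_t$.

### 5.3. Deflation of the remaining vectors

**Lemma 5.5.** Let $B$ be a node of fixed depth approximating $(sn,tn]$, with $t<1$. Only $o(n)$ eigenvectors $\hat y$ of $\hat T_B$ with eigenvalue outside $I_t$ satisfy $b_r|\hat y(r)|>\varepsilon$.

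*Proof.* Fix $\delta$, and use the nodes $B^i$ and $J$ constructed above. Let $\rho_i,v_i,\hat v_i$ belong to the merge that forms $B^i$, and put $x_i=v_i-\hat v_i$. The restriction of $x_i$ to $B^{i+1}$ involves only the deflated vectors of the right half. So (D1) and (5.7) give
$$\xi:=\max_{i<d}\rho_i\|x_i|_J\|=o(\varepsilon\sqrt n).\tag{5.8}$$

Iterating (3.5), we see that $\hat T_B$ is a direct sum containing $\hat T_J$, plus $\sum_{i<d}\rho_i\hat v_i\hat v_i^*$. The vector $v_i$ vanishes on $J$ for $i<d-1$, while $v_{d-1}|_J$ is the first basis vector of $J$. Restricting the eigenvalue equation to $J$, we get for far $\theta$
$$\hat y(r)=-\rho_{d-1}\langle\hat v_{d-1},\hat y\rangle\hat\Gamma_J(\theta)+\sum_{i<d}\langle\hat v_i,\hat y\rangle S_i(\theta),\tag{5.9}$$
where $S_i(\theta)=\rho_i\langle e_r,(\hat T_J-\theta)^{-1}x_i|_J\rangle$.

To bound the first term, apply (3.2) to $\hat T_J$. By (3.1) and Lemma 5.3, the two resolvent factors differ from $\Gamma_{J_1}(\theta)$ and $\Gamma_{J_2}(\theta)$ by at most $n^C\varepsilon$. Hence (5.6) and the assumptions on $\varepsilon$ give
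$$|\hat\Gamma_J(\theta)|\le n^C(e^{-cn}+\varepsilon)^2=o(\varepsilon).\tag{5.10}$$

Next, write $S_i(\theta)=\sum_k\alpha_k/(\theta_k-\theta)$, where the $\theta_k$ are the eigenvalues of $\hat T_J$. By Cauchy–Schwarz, $\sum_k|\alpha_k|\le\xi$. The poles within $4\delta/5$ of $I_t$ contribute at most $5\xi/\delta$. There are only $o(n)$ other poles.

We split these other poles according to the sign of $\alpha_k$ and use Boole's identity. It states that for $\alpha_k>0$ the set $\{\theta:|\sum_k\alpha_k/(\theta_k-\theta)|>u\}$ has length $2\sum_k\alpha_k/u$. Apart from the poles themselves, this set consists of two intervals per pole. Thus, for any fixed $H$,
$$\max_i|S_i(\theta)|\le(2H+5/\delta)\,\xi\tag{5.11}$$
holds for all far $\theta$ outside a union $\mathcal U$ of $o(n)$ intervals of total length at most $4d/H$.

Take $R$ from Definition 2.2. The $R$-regular eigenvalues of $T$ are at mutual distance at least $n^{-1}R^{-2}$. So, by (3.1) and (3.4), the number of eigenvalues of $\hat T_B$ in $\mathcal U$ is at most
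$$\delta n+4dR^2n/H+o(n).$$
For large $H$ this is at most $3\delta n$.

Finally, sum the square of (5.9) over the far eigenvalues outside $\mathcal U$. Since $\sum_{\hat y}\langle\hat v_i,\hat y\rangle^2\le2$, the estimates (5.8), (5.10) and (5.11) give $\sum|\hat y(r)|^2=o(\varepsilon^2n)$. So only $o(n)$ of these vectors satisfy $b_r|\hat y(r)|>\varepsilon$. We have discarded $O(\delta n)$ vectors, and $\delta$ is arbitrary. ∎

*Proof of Theorem 2.3.* The limits of $K_B^{(1)}/n$ and $K_B^{(2)}/n$ follow from Lemmas 5.2, 5.4 and 5.5. Since (D2) is never applied, $K_B=K_B^{(1)}+K_B^{(2)}$. The nodes of depth at least $k$ contribute at most $C4^{-k}n^3$ to (1.2), so we may pass to the limit term by term. The bounds on $c(\mu)$ follow from $0\le\nu_{s,t}(I_t)\le t-s$. ∎

## 6. Regularity for Wigner matrices

*Proof of Corollary 2.4.* The semicircle law corresponds to $I_t=[-2\sqrt{1-t},2\sqrt{1-t}]$. For this family,
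$$\nu_{s,t}(I_t)=\frac2\pi\Bigl((1-s)\arcsin\sqrt{\tfrac{1-t}{1-s}}+\sqrt{(1-t)(t-s)}\Bigr)-(1-t).$$
Inserting this into $c(\mu)$, and numbering the nodes of each depth from the right, gives the stated series.

It remains to check regularity. A perturbation of norm $O(n^{-5})$ turns $R$-regular points in a bounded set into $(R+1)$-regular points. So it suffices to treat a Wigner or GOE matrix.

Put $Z(w)=n\operatorname{Im}w\,|m_n(w)-m_\mu(w)|$ and fix $\delta>0$. Besides (4.1), we use two known estimates.

- We have $\mathbb EZ(w)^6\le C$ for $|\operatorname{Re}w|\le2-\delta/2$ and $C/n\le\operatorname{Im}w\le c$. See [GNT, Theorem 1.1] for Wigner matrices and [BMP] for the GOE.
- With high probability, the eigenvalue counting function differs from $n$ times the semicircle distribution function by at most $n^{1/4}$ [EYY].

We work on the event in the second estimate, intersected with the event $\min_jn\Delta_j\ge n^{-3}$. Consider the grid points $x\in n^{-1}\mathbb Z$ with $|x|\le2-\delta$.

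Integration by parts gives $Z\le\pi n^{1/4}$ everywhere, which proves (R1) for $|w-x|\ge n^{-1/2}$. For the remaining $w$, use the subharmonicity of $|m_n-m_\mu|^6$ on the disc of radius $\frac12\operatorname{Im}w$ about $w$. It gives
$$\sup_w\frac{Z(w)^6}{\ell(w)^4}\le C\int\frac{Z(w)^6}{\ell(w)^4}\,\frac{d^2w}{(\operatorname{Im}w)^2},$$
where the integral is over $\operatorname{Im}w\ge R/(2n)$ and $|w-x|\le2n^{-1/2}$. The right side has expectation at most $CR^{-4}$. So (R1) fails at $x$ with probability at most $CR^{-4}$.

An index $j$ can violate (R2) only if $n\Delta_j<R^{-2}$, and then it does so for at most $3(n\Delta_j)^{-1/2}$ grid points. By (4.1), the expected number of grid points violating (R2) is at most $Cn/R$.

If $x$ is $R$-regular, every point of $[x,x+1/n]$ is $(R+1)$-regular. The number of eigenvalues in this cell has bounded second moment, by the bound on $Z$ at height $C/n$. By Cauchy–Schwarz, the expected number of eigenvalues in the cells of irregular grid points is at most $CnR^{-1/2}$. Only $O(\delta n)$ eigenvalues lie outside all the cells. Taking $R$ large proves regularity. ∎

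## 7. Tridiagonal inputs

Define
$$\mathcal Q_B=\sum_y|y(l)y(r)|,$$
where the sum runs over the eigenvectors of $T_B$. Define $\hat{\mathcal Q}_B$ likewise from $\hat T_B$.

### 7.1. Localization with an arbitrary background

**Lemma 7.1.** For $|B|\ge2$ we have $\mathbb E\bigl[\mathcal Q_B\mathbf 1(\|T_B\|\le n)\bigr]\le Cn\sigma^{-1}e^{-c\sigma^2|B|}$.

*Proof.* Relabel $B$ as $[1,N]$. Let $a_i$ now denote the diagonal entries of $T_B$, with densities $\varphi_i$. For $E\in\mathbb R$ define
$$D_1=a_1-E,\qquad D_{i+1}=a_{i+1}-E-b_i^2/D_i.$$
Apart from finitely many values, $E$ is an eigenvalue exactly when $D_N=0$, and then $|y(1)/y(N)|=\prod_{i<N}b_i/|D_i|$. As a function of $a_N$, the eigenvalue has derivative $y(N)^2$. Changing variables from $a_N$ to $E$ bounds the expectation by
$$\int_{-n}^n\mathbb E\Bigl[\varphi_N\bigl(E+b_{N-1}^2/D_{N-1}\bigr)\prod_{i<N}\frac{b_i}{|D_i|}\Bigr]dE=\int_{-n}^nf_N(0)\,dE.$$
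Here $f_1=\varphi_1(\cdot+E)$ and $f_{i+1}=\mathcal C_{i+1}U_{b_i}f_i$. The operator $\mathcal C_i$ is convolution with $\varphi_i(\cdot+E)$, and
$$U_bf(x)=\frac b{|x|}f(-b^2/x)$$
is unitary on $L^2(\mathbb R)$. Since $f_N(0)\le\|\varphi_N\|_2\|f_{N-1}\|_2$ and $\|\varphi_i\|_2^2\le C/\sigma$, it suffices to show that
$$\|\mathcal C_{i+1}U_b\mathcal C_i\|\le1-c\sigma^2\qquad(0<b\le1).\tag{7.1}$$

Let $\Pi$ be the projection onto frequencies $|k|\le\frac1{20}$. A unit vector in its range is bounded pointwise by $(20\pi)^{-1/2}$, so its norm on $[-b,b]$ is less than $\frac14$. The operator $U_b$ exchanges $L^2([-b,b])$ with its orthogonal complement. Hence $\|\Pi U_b\Pi\|\le\frac12$.

The characteristic function of $\xi_1$ has squared modulus at most $1-c\min(k^2,1)$. Therefore
$$\|\mathcal C_if\|^2\le\|f\|^2-c\sigma^2\|(1-\Pi)f\|^2.$$
Let $\|f\|=1$ and $h=\mathcal C_if$. If $\|(1-\Pi)f\|\ge0.1$ or $\|h\|\le0.9$, then the first convolution already gives the required decrease. Otherwise $\|(1-\Pi)h\|\le0.1$, so $\|\Pi U_bh\|\le0.6$ and $\|(1-\Pi)U_bh\|^2\ge0.45$. The second convolution then gives the decrease. This proves (7.1). ∎

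### 7.2. Proof of Theorem 2.6(i)

Let $N_0=\lceil C_1L\rceil$ with $C_1$ large. By Lemmas 3.1 and 7.1, with high probability $T$ is $\gamma$-separated and $\mathcal Q_B\le\varepsilon$ for all nodes with $|B|\ge N_0$. For these nodes, $\hat{\mathcal Q}_B\le n^C\varepsilon$.

To improve this bound, we claim that
$$\hat{\mathcal Q}_B\le n^C\hat{\mathcal Q}_{B_1}\hat{\mathcal Q}_{B_2}.\tag{7.2}$$
Up to sign, $\hat y(l)\hat y(r)$ is the residue of $\hat\Gamma_B$ at the corresponding eigenvalue. By separation, we can enclose this eigenvalue alone by a circle of radius at most $\gamma/4$ that stays at distance $c\gamma$ from the spectra of $\hat T_B$, $\hat T_{B_1}$ and $\hat T_{B_2}$.

On this circle apply (3.2) to (3.5). The first resolvent factor equals $\sum\hat y(l)\hat y(r)/(\theta-z)$, summed over the active eigenpairs of $\hat T_{B_1}$, with $l,r$ the endpoints of $B_1$. It is therefore bounded by $C\hat{\mathcal Q}_{B_1}/\gamma$. The second factor is bounded in the same way, and $|\tilde\rho|\le C/\gamma$. This proves (7.2).

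Applying (7.2) twice, we obtain
$$\hat{\mathcal Q}_B\le n^C\varepsilon^4\le\varepsilon^2\qquad(|B|\ge4N_0).$$

Let $\mathcal N(B)$ be the number of eigenvectors of $\hat T_B$ with $|\hat y(l)|>\varepsilon$. Suppose that $|B|\ge8N_0$. Since $\rho\le1$, each active vector of $B_1$ exceeds $\varepsilon$ in modulus at the cut. The moduli of the values of these vectors at $l$ therefore sum to at most $\hat{\mathcal Q}_{B_1}/\varepsilon\le\varepsilon$. The vectors of $B_2$ vanish at $l$.

Every unit vector in the span of the active vectors thus has modulus at most $\varepsilon$ at $l$. The deflated vectors are unchanged, so $\mathcal N(B)\le\mathcal N(B_1)$. By induction, $\mathcal N(B)\le8N_0$ for every node. The same argument applies at right endpoints, and hence $K_B\le16N_0$. The nodes of each depth contribute at most $2n(16N_0)^2$ to $F$, which proves (i). ∎

### 7.3. Proof of Theorem 2.6(ii)

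The transfer matrices of the eigenvalue equation are
$$\begin{pmatrix}2(E-\sigma\xi_i)&-1\\1&0\end{pmatrix}.$$
For $|E|\le\frac12$, a uniformly well conditioned change of basis turns each into a fixed rotation plus $\sigma\xi_i$ times a bounded matrix. The $\xi_i$ are independent and centred, so a product $\mathcal T(E)$ of $N$ consecutive factors satisfies $\mathbb E\|\mathcal T(E)\|_F^2\le Ce^{C\sigma^2N}$.

The entries of $\mathcal T$ are polynomials of degree at most $N$. Nikolskii's inequality therefore gives
$$\sup_{|E|\le1/2}\|\mathcal T(E)\|_F^2\le CN^2\int_{-1/2}^{1/2}\|\mathcal T(E)\|_F^2\,dE.$$
Let $N_1=\min(n,cL)$ with $c$ small. By Markov's inequality and a union bound, with high probability all products of at most $N_1$ consecutive factors have norm at most $n^C\varepsilon^{-1/4}$ for $|E|\le\frac12$. Their inverses have the same norms.

Now let $|B|\le N_1$. An eigenvector of $T_B$ solves the recurrence with $y(l-1)\in\{0,-y(l)\}$, and similarly at $r$. If its eigenvalue lies in $[-\frac12,\frac12]$, both of its end values are therefore at least $n^{-C}\varepsilon^{1/4}$ in modulus. The corresponding computed vector is then active in the next merge.

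Choose the first depth at which $n2^{-\text{depth}}\le N_1/2$. Its nodes have size comparable to $N_1$, which tends to infinity. For $\sigma=0$, a fraction $\frac2\pi\arcsin\frac14+o(1)>0.15$ of their eigenvalues lie in $[-\frac14,\frac14]$. By the Hoffman–Wielandt inequality, at most $16\sigma^2\sum_i\xi_i^2$ eigenvalues move by more than $\frac14$ when the noise is added. For small $\sigma$ this number is at most $n/20$ with high probability.

Hence $\sum K_B\ge n/10$, where the sum runs over the $O(n/N_1)$ parent nodes. By (1.2) and Cauchy–Schwarz,
$$F\ge cN_1\sum K_B^2\ge cnN_1^2.\qquad∎$$
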